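\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\Res}{\operatorname{LieAlgd}^{\mathrm{res}}}
\DeclareMathOperator{\Moduli}{Moduli}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
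\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Restricted Lie Algebroids and Factorisations of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
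\maketitle

\begin{abstract}
In characteristic $p$, deformation problems over Artinian or nilpotent bases are classified by partition Lie algebroids. These are defined by dualising a cotangent complex. We determine how they are related to the restricted Lie algebroids of classical Lie theory.

Over any field of characteristic $p$, and over any smooth affine variety over a perfect field, we prove that derived restricted Lie algebroids are equivalent to formal moduli problems with a coherent factorisation of Frobenius. This is a common derived form of the correspondences of Jacobson, Ekedahl and Demazure--Gabriel, with no finiteness or connectivity condition on the algebroid. Conversely, partition Lie algebroids are the algebras for a monad on derived restricted Lie algebroids, whose value on $\fg$ is an extension of the shifted Frobenius twist $\fg^{(1)}[-1]$ by $\fg$.
\end{abstract}

\tableofcontents

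\section{Introduction}

In characteristic zero, every derived deformation problem comes from a differential graded Lie algebra, by theorems of Lurie (\cite{DAGX}) and Pridham (\cite{Pri}). In characteristic $p$, this role is played by the partition Lie algebras of Brantner--Mathew (\cite{BM}). Their relative versions, partition Lie algebroids, were introduced by Brantner--Waldron (\cite{BW}) and integrated by Brantner--Magidson--Nuiten (\cite{BMN}). Marlasca Aparicio (\cite{MA}) has carried the classification from Artinian to nilpotent bases by working in ultrasolid modules.

All of these objects are algebras over a monad obtained by dualising the cotangent complex of a square-zero extension. There is also an older Lie theory in characteristic $p$, given by a bracket and a $p$-th power operation. It classifies field extensions of exponent one (Jacobson, \cite{Jac}), quotients of smooth varieties by foliations (Ekedahl, \cite{Eke}), and group schemes of height one (Demazure--Gabriel, \cite{DG}). We will show that, once the older theory is derived, each of the two theories can be recovered from the other.

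\begin{example}\label{ex-intro}
Let $k^p\subset K\subset k$ be fields with $[k:K]$ finite. Jacobson's invariant is the restricted Lie algebroid $\fg=\Der_K(k)$. Up to a shift, the invariant of Brantner--Waldron is the complex $L_{k/K}^\vee$. It has $\pi_0=\fg$, and its only other homotopy group is the Frobenius twist $\pi_{-1}=\fg^{(1)}$. The condition $k^p\subset K$ says that the Frobenius of $k$ factors through $K$. Both features of this example will turn out to be general.
\end{example}

\begin{notation}\label{not-setting}
We fix a prime $p$, together with a ring $B$ and a cardinal $\kappa$ of one of two kinds.
\begin{enumerate}[(a)]
\item $B$ is a smooth algebra over a perfect field of characteristic $p$, and $\kappa=\aleph_0$.
\item $B$ is any field of characteristic $p$, and $\kappa>|B|$ is an uncountable strong limit cardinal.
\end{enumerate}
We write $\varphi$ for the Frobenius of $B$. A \emph{test ring} is a $\pi_0$-surjection $A\to B$ of animated $\FF_p$-algebras such that $\ker(\pi_0A\to B)$ is nilpotent, the fibre $I_A$ is bounded, and each $\pi_iI_A$ is generated by fewer than $\kappa$ elements over $\pi_0A$. Test rings form an $\infty$-category $\Test$.
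\end{notation}

\begin{defi}
A \emph{formal moduli problem} is a functor $Y:\Test\to\cS$ to spaces which preserves pullbacks of $\pi_0$-surjections and satisfies $Y(B)\simeq *$. We write $\Moduli$ for their $\infty$-category. Every animated $\FF_p$-algebra $A$ with a map to $B$ gives an object $\Spf A=\Map_{/B}(A,-)$. The initial object is $S=\Spf B$.
\end{defi}

Case (a) is the Artinian theory of \cite{BMN}. Case (b) is the $\kappa$-small nilpotent theory of \cite{MA}, and every nilpotent formal moduli problem is $\kappa$-small for some $\kappa$. Deformation problems relative to a ring $R\to B$ of characteristic $p$ are recovered by slicing over $\Spf R$.

Let $\cV$ be the $\infty$-category of complexes of $B$-modules in case (a), and of complexes of $\kappa$-ultrasolid $B$-modules in case (b). Let $\Theta\in\cV$ be the dual of $\Omega=\Omega^1_{B/\FF_p}$. We call $\cA=\cV_{/\Theta}$ the $\infty$-category of \emph{anchored modules}. The relative tangent complex of $S\to Y$ is an anchored module $\ft Y$. We will use the known classification in the following form.

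\begin{theorem}[\cite{BMN}, \S4 and Theorem 5.26, in case (a); \cite{MA}, \S6, in case (b)]\label{thm-input}
The functor $\ft:\Moduli\to\cA$ is conservative and preserves limits and sifted colimits. In particular, it is monadic.
\end{theorem}

We write $\Free$ for its left adjoint. The monad $\sM=\ft\circ\Free$ is the partition Lie algebroid monad, shifted down by one from the convention of those papers.

\subsection{Factorisations of Frobenius}

For a test ring $A$, put $\Phi A=A\times_{B,\varphi}B$. The Frobenius of $A$ gives a natural map $A\to\Phi A$ over $B$. Hence every formal moduli problem has twists $Y^{(n)}=Y\circ\Phi^n$ and a Frobenius map $F:Y\to Y^{(1)}$. These form an action of the monoidal poset $(\NN,\leq,+)$ on $\Moduli$.

\begin{defi}
A \emph{factorisation of Frobenius} is an $\NN$-linear functor $\frac12\NN\to\Moduli$ whose value at $0$ is $S$. We write $\Fact$ for the $\infty$-category of these. The \emph{Frobenius neighbourhood} of $S$ in a formal moduli problem $Y$ is
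\[
Y[F]:=Y\times_{Y^{(1)}}S^{(1)}.
\]
\end{defi}

Informally, a factorisation is a sequence
\[
S\longrightarrow Y\longrightarrow S^{(1)}\longrightarrow Y^{(1)}\longrightarrow S^{(2)}\longrightarrow\cdots
\]
in which any two consecutive maps compose, coherently, to Frobenius. It is a non-linear analogue of a matrix factorisation in the sense of Eisenbud (\cite{Eis}).

Recall that a \emph{restricted Lie algebroid} over $B$ is a $B$-module $\fg$, with the structure of a restricted Lie algebra over $\FF_p$ and a $B$-linear restricted homomorphism $\rho:\fg\to\Der(B)$, such that
\[
[x,by]=b[x,y]+\rho(x)(b)\,y,\qquad (bx)^{[p]}=b^px^{[p]}+\rho(bx)^{p-1}(b)\,x .
\]
The free restricted Lie algebroid monad can be derived, by applying it termwise to cosimplicial and then to simplicial resolutions. In case (b) we use its continuous version. This gives a monad $\sL$ on $\cA$ (Section~\ref{sec-res}). Its algebras are the \emph{derived restricted Lie algebroids}, and they form an $\infty$-category $\Res$.

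\begin{theorem}\label{thm-A}
The tangent complex lifts to a functor $\Lie:\Moduli\to\Res$ with a left adjoint $\fg\mapsto S/\fg$. This left adjoint refines to an equivalence of $\infty$-categories
\[
\Res\xrightarrow{\ \simeq\ }\Fact,\qquad \fg\longmapsto\bigl(S\to S/\fg\to S^{(1)}\to\cdots\bigr).
\]
For every formal moduli problem $Y$ there is a natural equivalence $S/\Lie(Y)\simeq Y[F]$.
\end{theorem}

On the algebroids that occur in the three classical correspondences, $S/\fg$ is the classical quotient (Corollary~\ref{cor-classical}).

\subsection{The structure of partition Lie algebroids}

Theorem~\ref{thm-A} says what the bracket and the $p$-th power operation see of a deformation problem. Our second theorem describes what remains.

\begin{theorem}\label{thm-B}
Partition Lie algebroids are the algebras for the monad $\sT=\Lie(S/-)$ on $\Res$. For every derived restricted Lie algebroid $\fg$ there is a natural cofibre sequence in $\cV$
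\[
\fg\longrightarrow\sT\fg\longrightarrow\fg^{(1)}[-1].
\]
In particular, $\sT$ preserves sifted colimits, pullbacks and totalisations, and there is a cofibre sequence of functors $\sL\to\sM\to\sL^{(1)}[-1]$.
\end{theorem}

The content of this theorem is the cofibre sequence. It shows that all the non-linear structure of a partition Lie algebroid is already present in its restricted Lie algebroid. The boundary map is a canonical class
\[
\beta_\fg:\fg^{(1)}\longrightarrow\fg[2],
\]
and a partition Lie structure on $\fg$ consists of a nullhomotopy of $\beta_\fg$ together with higher coherences. Geometrically, every formal moduli problem is assembled from the Frobenius twists of a single quotient $S/\fg$ (Corollary~\ref{cor-layers}).

\begin{rem}
The proofs rest on one computation. In degree zero, the free formal moduli problem on an anchored module is the quotient of $S$ by a free formal groupoid. The functions on this groupoid form a twisted shuffle algebra, which in characteristic $p$ is a truncated polynomial algebra. Its tangent complex therefore has two homotopy groups, as in Example~\ref{ex-intro}. Since the monads involved are determined by their values in degree zero, this also settles every question of coherence.
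\end{rem}

The closest earlier work concerns Lie algebras over a field. Nuiten (\cite{Nui}) shows that derived restricted Lie algebras classify formal moduli problems on a different test category, that of Artinian truncated algebras. Fu--Nuiten (\cite{FN}) determine and compare the homotopy operations on derived restricted and partition Lie algebras over $\FF_p$. Konovalov (\cite{Kon}) proves a Koszul duality between simplicial restricted Lie algebras and truncated coalgebras. We claim no novelty for the underlying restricted Lie algebra of a partition Lie algebra, or for consequences of Theorem~\ref{thm-B} for homotopy operations. Our results locate restricted Lie algebroids inside ordinary derived geometry, compute the monad and the comonad relating the two theories, and allow a non-zero anchor. The proofs do not use these three papers. We do not treat mixed characteristic, or bases $S$ that are singular or non-affine.

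The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec-prelim} collects facts on tangent complexes and on extending functors.
\item Section~\ref{sec-free} computes the free formal moduli problems on modules in degree zero.
\item Section~\ref{sec-res} constructs derived restricted Lie algebroids and proves Theorem~\ref{thm-B}.
\item Section~\ref{sec-fact} proves Theorem~\ref{thm-A} and draws some consequences.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Anchored modules}

We first describe the two cases of Notation~\ref{not-setting} in a uniform way.

\begin{notation}
Let $\cW$ be the category of projective $B$-modules generated by fewer than $\kappa$ elements. It contains $\Omega\simeq L_{B/\FF_p}$ and is stable under $\varphi^*$ and $\varphi_*$. In both cases, $\cV$ is the $\infty$-category of additive functors from $\cW$ to spectra. Limits, colimits and homotopy groups in $\cV$ are computed pointwise.

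The dual $E^\vee\in\cV$ of a complex of $B$-modules $E$ sends $W$ to the spectrum of maps $E\to W$. A \emph{finite connective complex} is a bounded complex of objects of $\cW$ in non-negative degrees. We write $\cP\subset\cQ\subset\cV$ for the full subcategories of duals of objects of $\cW$ and of finite connective complexes, respectively. The objects of $\cP\simeq\cW^{\mathrm{op}}$ are compact projective generators of $\cV_{\geq0}$.

The \emph{Frobenius twist} is $V^{(1)}=V\circ\varphi_*$. It is $t$-exact, preserves limits and colimits, and sends $W^\vee$ to $(\varphi^*W)^\vee$.
\end{notation}

A finite connective complex $W$ and a map $\alpha:\Omega\to W[1]$ determine a square-zero extension $B\oplus_\alpha W$ and an anchored module $(W[1])^\vee$. The tangent complex is characterised by
\begin{equation}\label{eq-tangent}
\Map_\cA\bigl((W[1])^\vee,\ft Y\bigr)\simeq Y(B\oplus_\alpha W).
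\end{equation}
Thus $\Free((W[1])^\vee)\simeq\Spf(B\oplus_\alpha W)$ and $\ft\Spf A\simeq L_{B/A}^\vee$. In particular $\ft S\simeq0$.

Limits and filtered colimits in $\Moduli$ are computed pointwise. The forgetful functor $\cA\to\cV$ creates colimits and limits of weakly contractible shape, and we often omit it from the notation.

\subsection{Extending functors}

We need an anchored form of the right-left extension of Brantner--Mathew (\cite{BM}, \S3; see also \cite{BCN} and \cite{Rak}).

\begin{defi}
A cosimplicial object of $\cV$ is \emph{finite} if it is right Kan extended from $\Delta_{\leq d}$ for some $d$. A cosimplicial object of $\cA$ is finite if its image in $\cV$ is. Let $G:\cA\to\cV$ preserve sifted colimits.
\begin{enumerate}
\item $G$ is \emph{tame} if it carries finite cosimplicial objects to finite ones and preserves their totalisations.
\item $G$ is \emph{extended} if it preserves the totalisation of every finite cosimplicial object with terms in $\cP_{/\Theta}$.
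\end{enumerate}
An endofunctor of $\cA$ is tame or extended if its composite to $\cV$ is.
\end{defi}

\begin{rem}\label{rem-closure}
Both classes contain the constant functors and are closed under shifts, extensions and Frobenius twist. Tame endofunctors are closed under composition. Totalisations of coconnective objects commute with filtered colimits. Hence a sequential colimit of tame functors, each taking coconnective values on $\cP_{/\Theta}$, is extended.
\end{rem}

\begin{prop}[\cite{BGMN}, Propositions 2.10 and 2.15, Theorem 2.19]\label{prop-poly}
A functor $\cP\to\cV$ of degree at most $n$, in the sense of Eilenberg--MacLane, extends uniquely to an $n$-excisive functor $\cV\to\cV$ preserving filtered colimits. An $n$-excisive functor between stable $\infty$-categories carries $d$-skeletal simplicial objects to $nd$-skeletal ones and preserves their realisations.
\end{prop}

Being $n$-excisive is a self-dual condition for functors between stable $\infty$-categories. These extensions are therefore tame when regarded as functors on $\cA$.

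\begin{lemma}\label{lem-extend}
Let $H:\cA\to\cV$ preserve sifted colimits.
\begin{enumerate}
\item For every integer $j$, $H$ is left Kan extended from $\cQ[j]_{/\Theta}$.
\item If $G$ is extended, restriction gives an equivalence $\Nat(H,G)\simeq\Nat(H|_{\cP_{/\Theta}},G|_{\cP_{/\Theta}})$. In particular, a map of extended functors is an equivalence if it is one on $\cP_{/\Theta}$.
\item Suppose that $G_0:\cP_{/\Theta}\to\cV$ has a finite filtration whose graded pieces are functors of finite degree of the underlying object of $\cP$. Then $G_0$ is the restriction of a tame functor, filtered by the extensions of these pieces.
\end{enumerate}
The same holds with $\Theta$ replaced by $0$.
\end{lemma}

\begin{proof}
(1) The restricted Yoneda functor identifies $\cV$ with the reduced excisive functors from finite connective complexes to spaces. It is thus fully faithful, so each $V$ is the colimit of $\cQ_{/V}\to\cV$. The same follows for $\cQ[j]$ by shifting. The category $\cQ[j]_{/V}$ has finite coproducts, so it is sifted, and it is unchanged on passing to objects over $\Theta$.

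(2) By (1), it suffices to show that $G|_{\cQ_{/\Theta}}$ is right Kan extended from $\cP_{/\Theta}$. An object of $\cQ_{/\Theta}$ is dual to a map $\Omega\to E$. Take a mapping cylinder and apply the Dold--Kan correspondence. This writes $E$ as the realisation of a skeletal simplicial object $W_\bullet$ of $\cW_{\Omega/}$ in which each $\Omega\to W_n$ is split injective. For any split injection $\Omega\to W'$ in $\cW$, we have $|\Map_{\Omega/}(W',W_\bullet)|\simeq\Map_{\Omega/}(W',E)$. So $W_\bullet$ is cofinal among split injections mapping to $E$. Since $G(E^\vee)\simeq\Tot G(W_\bullet^\vee)$, the functor $G|_{\cQ_{/\Theta}}$ is right Kan extended from the duals of split injections. It is then also right Kan extended from the larger subcategory $\cP_{/\Theta}$.

(3) Right Kan extend to $\cQ_{/\Theta}$ and then left Kan extend to $\cA$. This operation is exact. By the arguments for (1) and (2), it sends each graded piece to the extension given by Proposition~\ref{prop-poly}.
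\end{proof}

\subsection{The weight filtration}

The following facts are familiar from \cite{BM}, \cite{BMN} and \cite{MA}. We include short proofs of the versions that we need.

\begin{lemma}\label{lem-conn}
Let $A$ be a graded augmented animated $B$-algebra whose augmentation ideal lies in weights $1,\dots,w$. Then the weight $n$ part $E_n$ of $L_{B/A}$ has no homotopy below degree $\gamma(n)=1+\log_2\lceil n/w\rceil$. In particular, $L_{B/A}^\vee\simeq\bigoplus_nE_n^\vee$.
\end{lemma}

\begin{proof}
By the bar construction, the weight $n$ part of $B\otimes_AB$ is $\lceil n/w\rceil$-connective, and $\lceil n/w\rceil\geq\gamma(n)$. The derived adic filtration of $B\otimes_AB$ is finite in each weight and has graded pieces $\LSym^r(L_{B/A})$. In weight $n$, the pieces other than $E_n$ are sums of terms $\bigotimes_{i<n}\LSym^{r_i}(E_i)$ with $\sum ir_i=n$.

For $m,r\geq1$, the functor $\LSym^r$ sends $m$-connective complexes to $(m+r-1)$-connective ones (\cite{SAG}, \S25.2.4). By induction on $n$, each of the terms above has connectivity at least
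\[
\sum_{r_i>0}\bigl(r_i+\log_2\lceil i/w\rceil\bigr)\ \geq\ \log_2\prod_{r_i>0}2r_i\lceil i/w\rceil\ \geq\ \log_2\sum_{r_i>0}2r_i\lceil i/w\rceil\ \geq\ \gamma(n).
\]
So $E_n$ is the cofibre of a map between complexes satisfying the required bound.
\end{proof}

\begin{prop}\label{prop-Mfilt}
The functor $\sM:\cA\to\cV$ is a sequential colimit of tame functors $\sM_{\leq n}$, with $\sM_{\leq0}=0$. The graded pieces $\sM_n$ depend only on the underlying object of $\cV$. If $V$ has the zero anchor, then $\sM(V)\simeq\bigoplus_n\sM_n(V)$.
\end{prop}

\begin{proof}
On $\cQ[-1]_{/\Theta}$ we have $\sM((W[1])^\vee)=L_{B/A}^\vee$ with $A=B\oplus_\alpha W$. Placing $W$ in filtration one gives a functorial filtration of $A$, and so of $L_{B/A}$. Its graded pieces are the weight pieces $E_n(W)$ of $L_{B/B\oplus W}$. Since $\Omega$ is projective, each individual $\alpha$ is null, so the filtration splits objectwise. By Lemma~\ref{lem-conn}, the dual filtration is exhaustive.

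The functor $E_n$ preserves sifted colimits. It has degree at most $n$ on $\cW$, since a cross effect in $n+1$ variables has weight at least $n+1$. So $W^\vee\mapsto E_n(W)^\vee$ agrees on $\cQ$ with its extension from Proposition~\ref{prop-poly}, both being right Kan extended from $\cP$. Now left Kan extend the filtration to $\cA$ and apply Lemma~\ref{lem-extend}(1). For $\alpha=0$ the splitting is natural in $W$, and it extends to all $V$ by the same lemma.
\end{proof}

\section{Free formal moduli problems}\label{sec-free}

We will now compute $\sM$ on $\cP_{/\Theta}$. For $Y\in\Moduli$, we write $G_Y=S\times_YS$ and regard it as an object over $S$ through the first projection. There is a natural equivalence $\ft Y\simeq(\ft G_Y)[1]$ in $\cV$.

\subsection{Groupoids of height one}

\begin{defi}
A formal moduli problem $Y$ has \emph{height one} if $G_Y\simeq\varinjlim_w\Spf O_w$ over $S$, where the $O_w\in\Test$ are discrete augmented $B$-algebras and $x^p=0$ for all $x$ in the augmentation ideal $I_w$.
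\end{defi}

\begin{construction}[The $p$-th power of an extension]\label{con-theta}
Let $Y$ have height one and let $W\in\cW$. Then $(\pi_0\ft Y)(W)=\varinjlim\Hom_B(I_w/I_w^2,W)$, while $(\pi_{-1}\ft Y)(W)$ is the colimit of the groups of square-zero $B$-algebra extensions of $O_w$ by $W$.

Given such an extension and $x\in I_w$, choose a lift $\tilde x$. The element $\tilde x^p$ lies in $W$ and does not depend on the lift. The map $x\mapsto\tilde x^p$ is $\varphi$-semilinear and kills $I_w^2$. This defines
\[
\theta_Y:\pi_{-1}\ft Y\longrightarrow(\pi_0\ft Y)^{(1)}.
\]
It is natural for all maps $Y\to Y'$ between objects of height one. Indeed, filtered colimits are pointwise, so the map $G_Y\to G_{Y'}$ is a map of pro-systems of ordinary augmented $B$-algebras.
\end{construction}

For a projective module $N$, let $\Tr(N)=\Sym_B(N)/(x^p:x\in N)$.

\begin{lemma}\label{lem-trunc}
Let $Y$ have height one. Suppose that $O_w$ is the quotient of $\Tr(N)$ by the weights greater than $w$, where $N=\bigoplus_{n\geq1}N_n$ and $N_n\in\cW$ has weight $n$. Then $\ft Y$ is concentrated in degrees $0$ and $-1$, we have $\pi_0\ft Y=\bigoplus_nN_n^\vee$, and $\theta_Y$ is an isomorphism.
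\end{lemma}

\begin{proof}
The complexes $L_{B/O_w}$ and $L_{B/\Tr(N)}$ agree in weights at most $w$. By Lemma~\ref{lem-conn}, $\ft Y$ is therefore the sum of the duals of the weight pieces of $L_{B/\Tr(N)}[-1]$. The relative Frobenius $\Sym(\varphi^*N)\to\Sym(N)$ is flat, with fibre ring $\Tr(N)$, so this complex is $N\oplus\varphi^*N[1]$. In the extension of $\Tr(N)$ classified by $f:\varphi^*N\to W$, the $p$-th power of $x\in N$ is $f(x)$. Both the source and the target of $\theta_Y$ consist of those $f$ which vanish in large weights, and $\theta_Y$ identifies them.
\end{proof}

\subsection{The free groupoid}

The next construction is an infinitesimal version of the James construction (\cite{Jam}). Its rings of functions are the semi-holonomic jets of Ehresmann.

\begin{construction}[Free groupoid]\label{con-james}
Let $P=W^\vee\in\cP_{/\Theta}$, with anchor given by a derivation $\partial:B\to W$. Let $J=B\oplus W$ be the trivial square-zero extension, with left and right $B$-algebra structures $b\mapsto(b,0)$ and $b\mapsto(b,\partial b)$. It is projective on both sides. Let $\varepsilon_i:J^{\otimes w}\to J^{\otimes(w-1)}$ apply the augmentation to the $i$-th factor, where tensor products are taken over $B$ as bimodules. Put
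\[
O_w=\{x\in J^{\otimes w}:\varepsilon_1x=\dots=\varepsilon_wx\}.
\]
We filter $J$ by placing $W$ in filtration one, and give $O_w$ the induced filtration. These rings have the following properties.
\begin{enumerate}
\item The common value of the $\varepsilon_i$ is a surjection $O_w\to O_{w-1}$ with kernel $W^{\otimes w}$. Indeed, an element of $O_{w-1}$ gives a compatible family on the punctured cube $(J\to B)^{\otimes w}$, and $J^{\otimes w}$ surjects onto the limit of this punctured cube with kernel $W^{\otimes w}$.
\item For $n\leq w$, the $n$-th graded piece of $O_w$ is $W^{\otimes n}$, embedded diagonally in the $n$-th graded piece of $J^{\otimes w}$. So the associated graded ring is the shuffle algebra on $W$, modulo the weights greater than $w$.
\item The $p$-th power of every element of the augmentation ideal $I_w$ vanishes. This holds already in $J^{\otimes w}$, whose augmentation ideal is a sum of square-zero ideals.
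\item The inclusions $O_{a+b}\subset O_a\otimes_BO_b$ are coassociative and counital. On associated graded rings they give deconcatenation.
\end{enumerate}
Let $O_w^m$ be the quotient of $O_w^{\otimes m}$ by its part of filtration greater than $w$. By (4), $O_w^\bullet$ is a cosimplicial test ring, with $O_w^0=B$ and $O_w^1=O_w$.

The union $H(P)$ of the left duals of the $O_w$ is a ring, again by (4). It is the ring generated by $B$ and the left module $P$, subject to $vb-bv=\langle v,\partial b\rangle$, with completed tensor products in case (b). Its primitive elements form the anchored module
\[
\sL(P)=\varinjlim_n\sL_{\leq n}(P),\qquad \sL_{\leq n}(P)=(I_n/I_n^2)^\vee .
\]
The anchor is dual to the difference of the two $B$-algebra structures.
\end{construction}

We recall a form of the Poincar\'e--Birkhoff--Witt theorem (\cite{MM}, \S6). In characteristic $p$, a tensor algebra is the restricted enveloping algebra of the free restricted Lie algebra, which is its space of primitives. Dually, the shuffle algebra on $W$ is isomorphic to $\Tr(N)$, where $N=\bigoplus N_n$ is its module of indecomposables. This passes from finite-dimensional $\FF_p$-vector spaces to all $W\in\cW$ by base change, localisation and filtered colimits, and $N_n\in\cW$. We write $\sL_n(P)=N_n^\vee$. It is a subfunctor of $P^{\otimes n}=(W^{\otimes n})^\vee$.

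Lift the $N_n$ compatibly to the $O_w$. By (2) and (3), we obtain isomorphisms of left $B$-algebras
\begin{equation}\label{eq-pbw}
O_w\cong\Tr(N)/(\text{weights}>w).
\end{equation}
In particular $\sL_{\leq n}(P)\in\cP$, and the graded pieces of $\sL(P)$ are naturally the $\sL_n(P)$.

\begin{rem}\label{rem-classical}
In case (a), $\sL(P)$ is the free restricted Lie algebroid on $P$. It is a restricted Lie algebroid under commutators and $p$-th powers in $H(P)$, so it receives a map from the free one. Filter the free one by the weight of monomials. The terms involving the anchor in the axioms have lower weight, so the associated graded is a quotient of $\bigoplus\sL_n(P)$. Hence the map is an isomorphism on graded pieces. In case (b), $\sL(P)$ is what we mean by the continuous version.
\end{rem}

\begin{prop}\label{prop-free}
Let $P\in\cP_{/\Theta}$. Then
\[
\Free(P)\simeq|\Spf O_1^\bullet|\simeq\varinjlim_w|\Spf O_w^\bullet|,\qquad G_{\Free(P)}\simeq\varinjlim_w\Spf O_w .
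\]
Consequently $\Free(P)$ has height one, $\sM(P)$ is concentrated in degrees $0$ and $-1$, and
\[
\pi_0\sM(P)=\sL(P),\qquad \theta:\pi_{-1}\sM(P)\xrightarrow{\ \cong\ }\sL(P)^{(1)}.
\]
\end{prop}

\begin{proof}
Let $K_w^\bullet$ be the kernel of $O_w^\bullet\to O_{w-1}^\bullet$. It is killed by the augmentation ideal, and it is the weight $w$ part of the cobar construction of the tensor coalgebra on $W$. For $w=1$, its normalised complex is $W$ in cosimplicial degree one. For $w\geq2$, it is the tensor product of $W^{\otimes w}$ with a shift of $(B\xrightarrow{\id}B)^{\otimes(w-1)}$, so it is contractible.

The ring $O_1^\bullet$ is a cosimplicial square-zero extension $B\oplus_{\alpha^\bullet}K_1^\bullet$. The totalisation of $\alpha^\bullet:\Omega\to K_1^\bullet[1]$ is the difference of the two splittings of $J$, which is $\partial:\Omega\to W$. Since $\Free$ preserves colimits, $|\Spf O_1^\bullet|\simeq\Free(P)$.

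Let $w\geq2$. The $1$-truncation of $B\otimes_{O_w^\bullet}O_{w-1}^\bullet$ is $B\oplus K_w^\bullet[1]$, and $O_w^\bullet$ is the pullback of $O_{w-1}^\bullet$ and $B$ over it. For each $Y\in\Moduli$ we obtain a fibre sequence
\[
\Tot Y(O_w^\bullet)\longrightarrow\Tot Y(O_{w-1}^\bullet)\longrightarrow\Tot Y(B\oplus K_w^\bullet[1]).
\]
By \eqref{eq-tangent}, $K\mapsto Y(B\oplus K[1])$ is the underlying space of an additive functor to spectra. So the last term is contractible. This proves that $|\Spf O_{w-1}^\bullet|\to|\Spf O_w^\bullet|$ is an equivalence.

Put $G_m=\varinjlim_w\Spf O_w^m$. The towers $O_w^m$ and $O_w^{\otimes m}$ are pro-isomorphic, and $O_w$ is flat on both sides. Hence $G_m\simeq G_1\times_S\dots\times_SG_1$. Thus $\ft G_\bullet$ is a monoid object of the stable $\infty$-category $\cV$, and so $\ft G_1\simeq|\ft G_\bullet|[-1]$. By Theorem~\ref{thm-input}, the map $G_1\to S\times_{|G_\bullet|}S$ is an equivalence. The remaining claims follow from \eqref{eq-pbw} and Lemma~\ref{lem-trunc}.
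\end{proof}

\begin{cor}\label{cor-Mext}
The functor $\sM$ is extended.
\end{cor}

\begin{proof}
Give $P\in\cP$ the zero anchor. By Proposition~\ref{prop-Mfilt}, $\sM_n(P)$ is a summand of the coconnective object $\sM(P)$. So each $\sM_{\leq n}$ is coconnective on $\cP_{/\Theta}$, and Remark~\ref{rem-closure} applies.
\end{proof}

\section{Derived restricted Lie algebroids}\label{sec-res}

In this section we derive the functor $\sL$ and compare it with $\sM$.

\subsection{The monad}

By Lemma~\ref{lem-extend}, the $\sL_{\leq n}$ extend to a sequence of tame endofunctors of $\cA$. We still write $\sL$ for their colimit. The connective cover $\sL(P)\to\sM(P)$ of Proposition~\ref{prop-free} extends uniquely to a map $\sL\to\sM$.

\begin{prop}\label{prop-monad}
There is an essentially unique way to make $\sL\to\sM$ a map of monads. Its multiplication is the classical one: for $P,P'\in\cP_{/\Theta}$, the map $\sL(P')\to\sL(P)$ induced by $f:P'\to\sL(P)$ is the restriction of the ring map $H(P')\to H(P)$ extending $f$.
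\end{prop}

\begin{proof}
Let $\cE$ be the full subcategory of endofunctors of $\cA$ which are sequential colimits of tame endofunctors preserving $\cP_{/\Theta}$. It is closed under composition. Its objects are extended, and they take discrete values on $\cP_{/\Theta}$. By Lemma~\ref{lem-extend}(2), $\Nat(H,\sL)\simeq\Nat(H,\sM)$ for all $H\in\cE$. So $\sL\to\sM$ is a final object of the monoidal $\infty$-category $\cE_{/\sM}$. A final object has an essentially unique algebra structure (\cite{HA}, \S3.2.2).

For the second claim, $f$ is dual to a ring map $O_v(P)\to J(P')$, for some $v$, respecting both $B$-algebra structures. The composites $O_{vw}(P)\to O_v(P)^{\otimes w}\to J(P')^{\otimes w}$ land in $O_w(P')$ and are dual to the ring map $H(P')\to H(P)$. They define a map between the simplicial objects $G_\bullet$ above. Its realisation $\Free(P')\to\Free(P)$ restricts to $f$ on $P'$, so it is the map adjoint to $f$. On $\pi_0\ft$ it is the restriction to primitives.
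\end{proof}

By Lemma~\ref{lem-extend}(2), $\cE$ is an ordinary category. So the monad $\sL$ is determined by the classical multiplication, independently of $\sM$.

\begin{defi}
A \emph{derived restricted Lie algebroid} is an $\sL$-algebra. We write $\Res$ for their $\infty$-category and $\Free_\sL$ for the free algebra functor. Restriction along $\sL\to\sM$ defines $\Lie:\Moduli\to\Res$. Its left adjoint is denoted by $\fg\mapsto S/\fg$, and we put $\sT\fg=\Lie(S/\fg)$.
\end{defi}

By construction, $S/\Free_\sL(V)\simeq\Free(V)$.

\begin{rem}\label{rem-connective}
For $i\geq0$, the monad $\sL$ preserves $i$-connective objects. It suffices to check this for the graded pieces $\sL_n$, which preserve $0$ and sifted colimits and are discrete on $\cP$. It follows that the connective cover of a derived restricted Lie algebroid is again one. In case (a), Remark~\ref{rem-classical} and Proposition~\ref{prop-monad} show that the connective objects of $\Res$ form the animation of the ordinary category of restricted Lie algebroids.
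\end{rem}

\subsection{The cofibre sequence}

Let $C(\fg)=\cofib(\fg\to\sT\fg)$, computed in $\cV$. The functor $C$ preserves sifted colimits, and $C\circ\Free_\sL=\cofib(\sL\to\sM)$ is extended.

\begin{construction}[The comparison map]\label{con-psi}
For $P\in\cP_{/\Theta}$, the isomorphism $\theta$ identifies $C(\Free_\sL P)$ with $\sL(P)^{(1)}[-1]$. The inclusion $P\subset\sL(P)$ therefore gives a natural map $P^{(1)}[-1]\to C(\Free_\sL P)$. It extends to all anchored modules by Lemma~\ref{lem-extend}(2). Composing with the counit $\Free_\sL(\fg)\to\fg$, we obtain a natural map
\[
\psi_\fg:\fg^{(1)}[-1]\longrightarrow C(\fg).
\]
\end{construction}

\begin{lemma}\label{lem-thetapsi}
Let $Y$ have height one, let $\fg$ be discrete, and let $u:\fg\to\Lie(Y)$ be a map. Then the composite
\[
\fg^{(1)}\xrightarrow{\ \psi\ }\pi_{-1}C(\fg)=\pi_{-1}\ft(S/\fg)\longrightarrow\pi_{-1}\ft Y\xrightarrow{\ \theta_Y\ }(\pi_0\ft Y)^{(1)}
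\]
is the Frobenius twist of $\pi_0u$.
\end{lemma}

\begin{proof}
The twists of the maps $P\to\fg$ with $P\in\cP$ are jointly surjective onto $\fg^{(1)}$. So we may assume that $\fg=\Free_\sL P$ and restrict to $P^{(1)}$. There $\psi$ is the restriction of $\theta^{-1}$ by definition, and the claim is the naturality of $\theta$ for $\Free(P)\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
By Theorem~\ref{thm-input}, $\Lie$ is conservative and preserves sifted colimits, so it is monadic. It remains to show that $\psi_\fg$ is an equivalence.

For $\fg=\Free_\sL P$ with $P\in\cP_{/\Theta}$, this follows from Lemma~\ref{lem-thetapsi} with $Y=\Free(P)$, together with Proposition~\ref{prop-free}. The functors $\sL^{(1)}[-1]$ and $C\circ\Free_\sL$ are extended, so it then holds for every free algebra. Finally, both sides preserve sifted colimits, and every algebra is the realisation of its bar resolution.
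\end{proof}

It is not yet clear that $S/\fg$ detects $\fg$, because for unbounded $\fg$ the two terms of the cofibre sequence could cancel. An instability property of $\beta$ rules this out.

\begin{prop}\label{prop-conservative}
The functor $\fg\mapsto S/\fg$ preserves limits of weakly contractible shape and is conservative. In particular, it is comonadic.
\end{prop}

\begin{proof}
The first claim may be checked on tangent complexes, where it follows from Theorem~\ref{thm-B}.

We next show that $\beta_\fg:(\pi_i\fg)^{(1)}\to\pi_{i-2}\fg$ vanishes for $i\geq0$. By naturality, it is enough to treat $\fg=\Free_\sL(P[i])$ with $P\in\cP$ and any anchor. This algebra is $i$-connective by Remark~\ref{rem-connective}, so the target is zero.

Suppose now that $\fh\to\fh'$ induces an equivalence $S/\fh\simeq S/\fh'$. Let $\fg=0\times_{\fh'}\fh$, whose underlying complex is the fibre. By the first claim $S/\fg\simeq S$, so $\beta_\fg$ is an equivalence. As it vanishes in degrees $i\geq0$, we get $\pi_j\fg=0$ for $j\geq-2$. The isomorphisms $\pi_{i-2}\fg\cong(\pi_i\fg)^{(1)}$ then give $\fg\simeq0$ by descending induction. Comonadicity follows from the Barr--Beck--Lurie theorem.
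\end{proof}

\section{Factorisations of Frobenius}\label{sec-fact}

We will show that $\Fact$ is also comonadic over $\Moduli$, and then compare the two comonads.

\subsection{Frobenius neighbourhoods}

\begin{construction}[The action of $\NN$]
Postcomposition with $\varphi^n$ defines an action of the monoidal poset $\NN^{\mathrm{op}}$ on the ordinary category of finitely generated polynomial $\FF_p$-algebras with a map to $B$. The transition maps are given by Frobenius. Animating and passing to right adjoints, we get an action of $\NN$ on animated $\FF_p$-algebras with a map to $B$, by the functors $\Phi^n$. These preserve pullbacks and test rings. Precomposition gives the action on $\Moduli$, and it preserves limits.
\end{construction}

\begin{lemma}\label{lem-comonad}
The functor $\Fact\to\Moduli$ given by evaluation at $\frac12$ is comonadic. The comonad is $Y\mapsto Y[F]$, and its counit is the projection.
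\end{lemma}

\begin{proof}
Consider the $\NN$-linear map $i:\NN\times\Delta^1\to\frac12\NN$ given by $(n,e)\mapsto n+e/2$. Its source is the free $\NN$-module on $\Delta^1$, so restriction along $i$ is a functor
\[
\Fun_\NN(\tfrac12\NN,\Moduli)\longrightarrow\Fun(\Delta^1,\Moduli).
\]
It is conservative and preserves limits. We claim that ordinary right Kan extension gives a right adjoint.

For an $\NN$-module $I$, linear functors $I\to\Moduli$ are the same as limit-preserving linear functors $\Fun(I,\cS)^{\mathrm{op}}\to\Moduli$. For our two modules, $n\in\NN$ acts on $\Fun(I,\cS)$ by translating and extending by the empty space. Since $m+e/2\geq n$ if and only if $m\geq n$, restriction $i^*$ commutes with this action. So $i_!\dashv i^*$ is an adjunction of linear colimit-preserving functors, and precomposition with it proves the claim.

The right adjoint sends $X\to Y$ to the diagram whose value at $x$ is the limit over $\{(n,e):n+e/2\geq x\}$. This is $X$ for $x=0$, and $Y\times_{Y^{(1)}}X^{(1)}$ for $x=\frac12$. The adjunction therefore restricts to the objects with $X=S$. These are closed under totalisations, so the Barr--Beck--Lurie theorem applies.
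\end{proof}

\begin{lemma}\label{lem-nbhd}
Let $Y\in\Moduli$.
\begin{enumerate}
\item The fibre of $\ft(Y[F])\to\ft Y$ is naturally $(\ft Y)^{(1)}[-1]$.
\item If $\ft Y$ is coconnective, then so is $\ft(Y[F])$, and $\pi_0\ft(Y[F])\to\pi_0\ft Y$ is an isomorphism.
\item The colimit $\varinjlim_nY^{(n)}$ is a final object.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(Y)=\cofib(\ft Y\to\Theta)$. By \eqref{eq-tangent}, it sends $W\in\cW$ to the spectrum $\{Y(B\oplus W[n])\}_n$. Since $\Phi(B\oplus W[n])\simeq B\oplus\varphi_*W[n]$, we have $D(Y^{(1)})\simeq D(Y)^{(1)}$. The fibre in (1) is that of $\ft(S^{(1)})\to\ft(Y^{(1)})$. It is therefore the twist of $\fib(\ft S\to\ft Y)=\ft Y[-1]$.

The Frobenius map of $B\oplus W[n]$ factors through $B$. So $D(Y)\to D(Y^{(1)})$ vanishes on homotopy groups, which gives (3).

For (2), only surjectivity on $\pi_0$ remains. By Proposition~\ref{prop-free}, a map $P\to\ft Y$ with $P\in\cP_{/\Theta}$ is a point of $\Tot Y(O_1^\bullet)$. The rings $O_1^m$ are discrete with square-zero augmentation ideals. Hence $O_1^\bullet\to\Phi O_1^\bullet$ factors through the constant cosimplicial ring $B$. The image of our point in $\Tot Y(\Phi O_1^\bullet)$ thus comes from $Y(B)\simeq S(B)$, and so it lifts to $\Tot S(\Phi O_1^\bullet)$. This is a lift $P\to\ft(Y[F])$.
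\end{proof}

\subsection{The equivalence}

\begin{prop}\label{prop-lift}
The functor $\fg\mapsto S/\fg$ lifts to a functor $\Res\to\Fact$.
\end{prop}

\begin{proof}
Write $Q$ for the comonad of Lemma~\ref{lem-comonad}. It acts on $\Fun(\Res,\Moduli)$, and we need a coaction on the object $Z=S/-$.

It suffices to show that, for every $m$, the counit $Q^mZ\to Z$ has a contractible space of sections. To see this, consider the monoidal $\infty$-category of endofunctors $E$ with a map $E\to\id$. Such endofunctors together with a section of $EZ\to Z$ form another monoidal $\infty$-category, and the forgetful functor is a monoidal left fibration. The condition makes it an equivalence over the full monoidal subcategory spanned by the powers of $Q$. So the coalgebra $Q$ lifts, and a lift gives a coaction on $Z$ (\cite{HA}, \S4.7.1).

By the bar resolution, $Z$ is the realisation of the functors $\fg\mapsto\Free(\sL^j\fg)$. For any functor $Z':\Res\to\Moduli$, adjunction gives
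\[
\Nat(Z,Z')\simeq\Tot_j\Nat\bigl(\sL^j,\ \ft\circ Z'\circ\Free_\sL\bigr).
\]
The space of sections is therefore the totalisation of the spaces of lifts of certain maps $\sL^j\to\sM$ along
\[
\ft\circ Q^m\circ\Free\longrightarrow\sM .
\]
By Lemma~\ref{lem-nbhd}(1), the source is an iterated extension of shifted twists of $\sM$, so it is extended. We may thus compute the spaces of lifts on $\cP_{/\Theta}$. There $\sL^j$ is discrete, and the displayed map is an equivalence on connective covers by Lemma~\ref{lem-nbhd}(2). So each space of lifts is contractible.
\end{proof}

The counit $S/\Lie(Y)\to Y$ now lifts to a natural map $c_Y:S/\Lie(Y)\to Y[F]$.

\begin{prop}\label{prop-compare}
The map $c_Y$ is an equivalence for every $Y\in\Moduli$.
\end{prop}

\begin{proof}
By the triangle identity, the composite $\ft Y\to\sT\Lie(Y)\to\ft(Y[F])$ is a section of the projection to $\ft Y$. Its cofibre is $(\ft Y)^{(1)}[-1]$ by Lemma~\ref{lem-nbhd}(1). The first map has the same cofibre by Theorem~\ref{thm-B}. So $c_Y$ induces a natural endomorphism $\lambda$ of the functor $Y\mapsto(\ft Y)^{(1)}$, and we must show that $\lambda$ is invertible.

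We first show that $\lambda$ is a scalar. By adjunction and Lemma~\ref{lem-extend}(2), natural endomorphisms of this functor are the same as natural maps
\[
\lambda_{P,\rho}:P^{(1)}\longrightarrow\sL(P,\rho)^{(1)},\qquad(P,\rho)\in\cP_{/\Theta}.
\]
Give $P\oplus P$ the anchor $(\rho,0)$. The diagonal $\Delta$ and the first inclusion $i_1$ are anchored maps from $(P,\rho)$, and the second inclusion $i_2$ is an anchored map from $(P,0)$. As $P\mapsto P^{(1)}$ is additive, naturality gives
\[
\sL(\Delta)^{(1)}\lambda_{P,\rho}=\sL(i_1)^{(1)}\lambda_{P,\rho}+\sL(i_2)^{(1)}\lambda_{P,0}.
\]
By compactness, $\lambda_{P,\rho}$ and $\lambda_{P,0}$ land in $\sL_{\leq n}^{(1)}$ for some $n$. Suppose that $n\geq2$. Pass to the $n$-th graded piece, include it in the twist of $(P\oplus P)^{\otimes n}$, and project to a summand involving both copies of $P$. The right-hand side vanishes, while $\Delta$ induces the inclusion $\sL_n(P)\subset P^{\otimes n}$. So $\lambda_{P,\rho}$ lands in $\sL_{\leq n-1}^{(1)}$, and so does $\lambda_{P,0}$ by the case $\rho=0$. We may therefore take $n=1$, and the identity then says that $\lambda_{P,\rho}=\lambda_{P,0}$. Thus $\lambda$ is dual to a natural endomorphism of $W\mapsto\varphi^*W$ on $\cW$. Such an endomorphism is multiplication by an element $b\in B$.

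We show that $b$ is a unit by evaluating on the classifying stack of the formal additive group. Let $X(A)=\Omega^\infty(I_A[1])$ and $Y=S\times X$. Then $G_Y\simeq\Spf B[x]$, so $P=\ft Y$ is discrete and free of rank one. Moreover
\[
Y[F]\simeq S\times\fib(X\to X^{(1)}),\qquad G_{Y[F]}\simeq\Spf B[x]/(x^p).
\]
By Lemma~\ref{lem-trunc}, $\theta_{Y[F]}$ is an isomorphism. Consider the composite
\[
\Free(P)\longrightarrow S/\Lie(Y)\xrightarrow{\ c_Y\ }Y[F].
\]
It is surjective on $\pi_0\ft$, since $\pi_0\ft(Y[F])=P$. By the naturality of $\theta$ and Proposition~\ref{prop-free}, it is surjective on $\pi_{-1}\ft$. So $c_Y$ is surjective on $\pi_{-1}\ft$, where it is multiplication by $b$ on $P^{(1)}$. Hence $b$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Both $\Res$ and $\Fact$ are comonadic over $\Moduli$, by Proposition~\ref{prop-conservative} and Lemma~\ref{lem-comonad}. Proposition~\ref{prop-lift} gives a functor between them over $\Moduli$. The induced map of comonads is $c$, which is an equivalence by Proposition~\ref{prop-compare}. So the functor is an equivalence (\cite{HA}, Corollary 4.7.3.16).
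\end{proof}

\subsection{Consequences}

In \cite{MA}, deformation problems are decomposed according to the order of nilpotence. Frobenius gives a different decomposition, in which every layer is governed by the same restricted Lie algebroid.

\begin{cor}\label{cor-layers}
Let $Y\in\Moduli$, let $\fg=\Lie(Y)$, and put $Y_n=Y\times_{Y^{(n)}}S^{(n)}$. Then $Y_0\simeq S$ and $Y\simeq\varinjlim_nY_n$, and each map $Y_n\to Y_{n+1}$ is a pullback of $S^{(n)}\to(S/\fg)^{(n)}$.
\end{cor}

\begin{proof}
The colimit is $Y$ by Lemma~\ref{lem-nbhd}(3), applied to $Y$ and to $S$. By Theorem~\ref{thm-A}, $(S/\fg)^{(n)}\simeq Y^{(n)}\times_{Y^{(n+1)}}S^{(n+1)}$. Pulling $S^{(n)}\to(S/\fg)^{(n)}$ back along $Y\to Y^{(n)}$ gives $Y_n\to Y_{n+1}$.
\end{proof}

\begin{cor}\label{cor-relative}
Let $R\to B$ be a map of animated $\FF_p$-algebras and let $\Theta_R=\Lie(\Spf R)$, with underlying complex $L_{B/R}^\vee$. Then $\Res_{/\Theta_R}$ is equivalent to the $\infty$-category of factorisations $S\to Y\to S^{(1)}$ together with a map $Y\to\Spf R$. Moreover, $\Moduli_{/\Spf R}$ is monadic over $\Res_{/\Theta_R}$, with monad $\sT$.
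\end{cor}

\begin{proof}
A map $\fg\to\Theta_R$ is the same as a map $S/\fg\to\Spf R$. So both claims follow from Theorems~\ref{thm-A} and~\ref{thm-B} by slicing.
\end{proof}

In case (b), this covers every base $R\to k$ of characteristic $p$ considered in \cite{MA}. For $R=B$ we have $\Theta_R\simeq0$, and the slice consists of the derived restricted Lie algebras over $B$. The corollary is then a derived form of the classification of group schemes of height one, with $Y[F]$ in the role of the Frobenius kernel.

We now compare with the classical correspondences.

\begin{cor}\label{cor-classical}
The functor $S/-:\Res\to\Moduli$ is fully faithful on discrete objects. Suppose that $Y\in\Moduli$ satisfies $G_Y\simeq\Spf\Tr(N)$ over $S$, with $N$ finitely generated and projective. Then $Y\simeq S/\fg$ for the discrete algebroid $\fg=\pi_0\Lie(Y)$.
\end{cor}

\begin{proof}
If $\fh$ is discrete, Theorem~\ref{thm-B} shows that $\fh\to\sT\fh$ is a connective cover. For connective $\fg$, Remark~\ref{rem-connective} gives $\Map(\fg,\fh)\simeq\Map(\fg,\sT\fh)\simeq\Map(S/\fg,S/\fh)$. For the second claim, the tangent complexes of $S/\fg$ and $Y$ are concentrated in degrees $0$ and $-1$. The map $S/\fg\to Y$ is an isomorphism on $\pi_0\ft$ by construction, and on $\pi_{-1}\ft$ by Lemmas~\ref{lem-trunc} and~\ref{lem-thetapsi}.
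\end{proof}

The hypothesis holds for the classifying stack of a finite locally free group scheme of height one with projective cotangent module. It also holds for $Y=\Spf B'$, where $B^p\subset B'\subset B$ and $B$ locally has a finite $p$-basis over $B'$. So $S/\Der_{B'}(B)\simeq\Spf B'$, in agreement with Jacobson and Ekedahl.

\begin{example}
Let $B=k$ be a field and let $K\subset k$ be any subfield. By Theorem~\ref{thm-A},
\[
S/\Lie(\Spf K)\simeq\Spf(K\otimes_{K^p}k^p).
\]
So the derived restricted Lie algebroid $L_{k/K}^\vee$ records exactly this formal moduli problem, with its factorisation of Frobenius. Whatever else the Galois algebroid of \cite{BW} knows about $K$ is carried by the action of $\sT$.
\end{example}

We finish by showing that an action of $\sT$ need not exist.

\begin{example}
Let $B=k$ be a perfect field and let $\fg=\Free_\sL(k[-2])$. Then $S/\fg\simeq\Spf(k\oplus k[1])$. Since $k\oplus k[1]\simeq\LSym(k[1])$, the composite $k[-2]\to\fg\to\sT\fg$ is an equivalence. If $\fg$ came from a partition Lie algebra, then $\fg\to\sT\fg$ would have a retraction as well as a section. It would be an equivalence, and Theorem~\ref{thm-B} would give $\fg^{(1)}\simeq0$, which is false.
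\end{example}

\end{document}
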